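# Orientational elasticity and oblique sound in planar dipolar supersolids with tilted dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study triangular and honeycomb dipolar supersolids whose dipoles are tilted by an angle $\alpha$ from the normal to the plane. Their hydrodynamic theory contains two orientational coefficients, so far treated as independent parameters, and has been solved analytically only along the principal axes. We show that rotational invariance and hexagonal symmetry fix both coefficients in terms of the shear modulus and the shapes and energies of two stationary lattices. In particular, the ratio of the two effective shear moduli is a universal function of the lattice angles, with an error of order $\sin^8\alpha$. We then obtain all three speeds of sound in closed form for any direction and tilt, together with simple approximations that have explicit error bounds. Finally, we show that sound speeds alone cannot determine the superfluid tensor if all elastic parameters are free, and that the geometric relation removes this degeneracy.

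## I. Introduction

Dipolar Bose-Einstein condensates (BECs) can form supersolids, which combine a spontaneous density modulation with superfluidity [1]. In a planar trap the modulation can be triangular, honeycomb or striped [2]. Tilting the dipoles distorts these patterns and moves the boundaries between them [3]. Experiments have now used tilt to produce stripe supersolids [4] and to pass from triangular to stripe order [5].

Long-wavelength excitations of a supersolid obey a hydrodynamic theory [6], which is well understood for isotropic two-dimensional (2D) crystals [7,8]. Cook, Lee and Blakie [9] extended it to tilted dipoles by adding a rotational stiffness $A$ and a shear-rotation coupling $B$. They computed these coefficients numerically, derived the sound speeds of the 2D crystal along its principal axes, and confirmed them with Bogoliubov-de Gennes (BdG) calculations. Oblique propagation has been solved for stripes [9,10]. Later work treats acoustic fluctuations without tilt [8] and mixtures in a tube [11]. To our knowledge, no relation between $A$, $B$ and the other properties of the crystal has been given, nor an analytic treatment of oblique sound in the tilted 2D crystal.

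In this work we supply both, and apply them to the superfluid fraction. For a BEC in an optical lattice this fraction is a ratio of squared sound speeds [12], while the proposal of Ref. [13] for a ring supersolid also uses its response to a static potential. We find a relation for 2D supersolids that needs only sound speeds and lattice angles.

Our symmetry argument has precedents in other materials. Rotational invariance constrains transverse sound in magnets [14] and produces soft elasticity in nematic elastomers [15]. The closest analogue is the flux-line lattice of an anisotropic superconductor, whose shear and rotation moduli were studied by Kogan and co-workers [16]. In London theory that lattice is an affine image of an isotropic one. The dipolar energy has no such exact mapping. We show how accurately the affine relations nevertheless hold, and find their corrections.

Section II defines the system. We determine the orientational coefficients in Sec. III and the speeds of sound in Sec. IV. Section V gives applications, and Sec. VI concludes. The appendices contain two supporting proofs.

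## II. System

We consider atoms of mass $m$ at zero temperature, harmonically confined along $z$, with mean areal density $\rho_0$. Their dipoles point along $\hat{\mathbf e}=(\mathbf p,\sqrt{1-\mathbf p^2})$. In the laboratory $\mathbf p=\sqrt s\,\hat{\mathbf x}$, where
$$s=\sin^2\alpha .$$
Stationary states are described by extended mean-field theory (Appendix A). The lattice vectors are
$$\mathbf a_\pm=a(\cos\theta\,\hat{\mathbf x}\pm\sin\theta\,\hat{\mathbf y}),\tag{1}$$
with $\theta=60^\circ$ at zero tilt.

We follow the state that develops continuously from an untilted triangular or honeycomb state. We assume the following about the untilted state.

1. Its wave function is positive, even in $z$ and has full hexagonal symmetry.
2. At fixed cell and density, translations are the only null directions of the second variation of the energy under real perturbations.
3. Its cell is stress free, with positive shear and area moduli.

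The last two conditions hold at any energy minimum that is nondegenerate apart from its symmetries.

## III. Hydrodynamic formalism

### A. Elastic parameters and Lagrangian

The hydrodynamic fields are the density change $\delta\rho$, the phase $\phi$ and the lattice displacement $\mathbf u$. We write $\mathbf v=\hbar\nabla\phi/m$, $u_{ij}=\partial_ju_i$, $\epsilon_{ij}=(u_{ij}+u_{ji})/2$ and $w=(u_{yx}-u_{xy})/2$. We take the Lagrangian from Ref. [9]:
$$
\begin{aligned}
\mathcal L={}&-\hbar\,\delta\rho\,\dot\phi-\tfrac12m\rho_0\mathbf v^2+\tfrac12m(\dot{\mathbf u}-\mathbf v)\cdot\rho_n(\dot{\mathbf u}-\mathbf v)-\tfrac12\alpha_{\rho\rho}\delta\rho^2-\delta\rho\,\gamma_{ij}\epsilon_{ij}\\
&-\tfrac12C_{xxxx}\epsilon_{xx}^2-\tfrac12C_{yyyy}\epsilon_{yy}^2-C_{xxyy}\epsilon_{xx}\epsilon_{yy}-\mathcal E_{\rm sh}.
\end{aligned}\tag{2}
$$
The superfluid density $\rho_s$, the normal density $\rho_n=\rho_0-\rho_s$ and the density-strain coupling $\gamma$ are diagonal tensors. With $C\equiv C_{xyxy}$, the shear and orientational energy is
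$$
\mathcal E_{\rm sh}=2C\epsilon_{xy}^2+Bw\epsilon_{xy}+\tfrac12Aw^2
=\tfrac12\mu_+u_{yx}^2+\tfrac12\mu_-u_{xy}^2+\nu\,u_{xy}u_{yx},\tag{3}
$$
where
$$\mu_\pm=C+\tfrac14A\pm\tfrac12B,\qquad \nu=C-\tfrac14A.\tag{4}$$
The lattice moduli are second derivatives of the stationary-state energy density with respect to cell deformations at fixed $\rho_0$.

### B. Orientational terms at arbitrary tilt

Let $\mathcal E(F,\mathbf p)$ be the energy density when the untilted cell is deformed by the matrix $F$. Turning the crystal and the dipoles together costs no energy, so
$$\mathcal E(RF,R\mathbf p)=\mathcal E(F,\mathbf p)\quad\text{for all }R\in O(2).\tag{5}$$
We use the polar decomposition $F=R_{-\beta}U$, where $R_{-\beta}$ is a rotation by $-\beta$ and
$$
U=\exp\begin{bmatrix}\eta_0+\eta_1/2&\eta_2/2\\ \eta_2/2&\eta_0-\eta_1/2\end{bmatrix}.\tag{6}
$$
By Eq. (5), the energy is that of the cell $U$ with $\mathbf p=\sqrt s(\cos\beta,\sin\beta)$. Thus $\beta$ is the azimuth of the dipoles relative to the crystal.

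For each $\beta$ we relax $U$, and denote the resulting energy density by $\mathcal E_r(\beta)$ and the resulting shear by $H(\beta)=\eta_1+i\eta_2$. The state (1) has $\beta=0$. By mirror symmetry it is stationary in $\beta$ and has $\eta_2=0$. Its aspect ratio $\cot\theta$ gives
$$\eta\equiv H(0)=\ln(\sqrt3\cot\theta).\tag{7}$$
We also define
$$\chi=\tfrac12\,\mathrm{Im}\,H'(0),\qquad \kappa=\mathcal E_r''(0).\tag{8}$$

The mirror $y\to-y$ reverses $(\eta_2,\beta)$ and preserves $(\eta_0,\eta_1)$, so these pairs decouple at second order. The second pair produces only normal strains. Completing the square in the first pair gives
$$\mathcal E_{\rm sh}=\tfrac12k(\eta_2-2\chi\beta)^2+\tfrac12\kappa\beta^2,\tag{9}$$
where $k=\partial^2\mathcal E/\partial\eta_2^2$.

To compare with Eq. (3) we need the displacement gradient $\delta F\,F^{-1}$. First order suffices, because the state is stress free. Differentiating the polar decomposition gives
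$$
u_{xy}=\beta+\frac{e^{\eta}-1}{2\eta}\,\eta_2,\qquad u_{yx}=-\beta+\frac{1-e^{-\eta}}{2\eta}\,\eta_2 .
$$
Hence $\eta_2=2\eta\,\epsilon_{xy}/\sinh\eta$ and $\beta=-(w+\tau\epsilon_{xy})$, with $\tau=\tanh(\eta/2)$. Setting $\sigma=\chi\sinh(\eta)/\eta$ and $G=k\eta^2/\sinh^2\eta$, Eq. (9) becomes
$$\mathcal E_{\rm sh}=2G\left[(1+\sigma\tau)\epsilon_{xy}+\sigma w\right]^2+\tfrac12\kappa(w+\tau\epsilon_{xy})^2 .$$
We read off
$$
C=G(1+\sigma\tau)^2+\tfrac14\kappa\tau^2,\quad B=4G\sigma(1+\sigma\tau)+\kappa\tau,\quad A=4G\sigma^2+\kappa .\tag{10}
$$
These identities are exact at any tilt for which the relaxed cell is a nondegenerate minimum in $U$.

### C. Consequences of hexagonal symmetry

Hexagonal symmetry strongly restricts $\chi$ and $\kappa$. Appendix A shows that $\mathcal E$ is analytic near $(F,\mathbf p)=(1,\mathbf 0)$, and that
$$\mathcal E(RFR^{-1},R\mathbf p)=\mathcal E(F,\mathbf p)\tag{11}$$
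for every $R$ in the hexagonal point group. By assumption 3 and the implicit function theorem, the relaxed $U$ is locally unique and analytic in $\mathbf p$. Therefore $H$ and $\mathcal E_r$ are convergent power series in $p=\sqrt s\,e^{i\beta}$ and $\bar p$.

Uniqueness and Eq. (11) imply that $p\to e^{i\pi/3}p$ multiplies $H$ by $e^{2i\pi/3}$, and that $p\to\bar p$ conjugates $H$. Neither operation changes $\mathcal E_r$. All series coefficients are therefore real. The monomial $p^j\bar p^{\,l}$ can occur in $H$ only if $j-l\equiv2\pmod 6$, and in $\mathcal E_r$ only if $j-l\equiv0\pmod6$. It follows that
$$
\begin{aligned}
H(\beta)&=a_1s\,e^{2i\beta}+a_2s^2e^{-4i\beta}+O(s^4),\\
\mathcal E_r(\beta)&=e_0+e_1s^3\cos6\beta+O(s^6).
\end{aligned}\tag{12}
$$
Here $a_1,a_2,e_0,e_1$ are real analytic functions of $s$, and the remainders keep their order when differentiated in $\beta$.

A second stationary lattice fixes these functions. At $\beta=\pi/2$ the crystal again has the form (1), with an angle $\theta'$ that tends to $30^\circ$ at zero tilt. Its logarithmic elongation along the dipoles and its excess energy density are
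$$\eta'=-H(\pi/2)=\ln\frac{\cot\theta'}{\sqrt3},\qquad \Delta\mathcal E=\mathcal E_r(\pi/2)-\mathcal E_r(0).\tag{13}$$
Up to $O(s^4)$, Eq. (12) gives $\eta=a_1s+a_2s^2$, $\eta'=a_1s-a_2s^2$ and $\chi=a_1s-2a_2s^2$. Up to $O(s^6)$, it gives $\Delta\mathcal E=-2e_1s^3$ and $\kappa=-36e_1s^3$. Thus
$$\chi=\tfrac12(3\eta'-\eta)+O(s^4),\qquad\kappa=18\,\Delta\mathcal E+O(s^6).\tag{14}$$

Since $\eta=O(s)$ and $\chi-\eta=O(s^2)$, we have
$$
\frac{\sigma}{1+\sigma\tau}=\chi+\tfrac16\chi\eta^2-\tfrac12\chi^2\eta+O(s^5)=\tanh\chi+O(s^4).
$$
By Eq. (14) this equals $b+O(s^4)$, where
$$b=\tanh\frac{3\eta'-\eta}{2}=\frac{\tan\theta-9\tan^3\theta'}{\tan\theta+9\tan^3\theta'}.\tag{15}$$
We now eliminate $G$ from Eq. (10), using $\tau=O(s)$ and $\kappa=O(s^3)$. This gives our main result,
$$
\boxed{\;B=4Cb+O(s^4),\qquad A=4Cb^2+18\,\Delta\mathcal E+O(s^5).\;}\tag{16}
$$
The effective shear moduli are then $\mu_\pm=C(1\pm b)^2+\frac92\Delta\mathcal E+O(s^4)$. The term $\Delta\mathcal E$ is common to both, so it affects their ratio only at order $b\,\Delta\mathcal E=O(s^4)$:
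$$
\boxed{\;\frac{\mu_+}{\mu_-}=\frac{\tan^2\theta}{81\tan^6\theta'}+O(\sin^8\alpha).\;}\tag{17}
$$
The leading term contains no interaction, density or trap parameter. The moduli of the second lattice follow in the same way, with $\eta\leftrightarrow\eta'$ and $\Delta\mathcal E\to-\Delta\mathcal E$, so it does not matter which of the two is the ground state.

Two consequences do not involve the second lattice:
$$A-\frac{B^2}{4C}=O(\sin^6\alpha),\qquad \frac{\mu_+}{\mu_-}=9\cot^4\theta+O(\sin^4\alpha).\tag{18}$$
In particular, $B=O(\alpha^2)$ whereas $A=O(\alpha^4)$. The stiffness against a rotation in which the shear is free to relax is only $O(\alpha^6)$.

## IV. Speeds of sound

This section makes no small-tilt approximation. For propagation along $\mathbf n=(\cos\vartheta,\sin\vartheta)$, the acoustic tensor of the lattice is
$$
\Gamma=\begin{bmatrix}C_{xxxx}n_x^2+\mu_-n_y^2&(C_{xxyy}+\nu)n_xn_y\\(C_{xxyy}+\nu)n_xn_y&\mu_+n_x^2+C_{yyyy}n_y^2\end{bmatrix}.\tag{19}
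$$
A tilde denotes the replacement $C_{ijkl}\to C_{ijkl}-\gamma_{ij}\gamma_{kl}/\alpha_{\rho\rho}$. We assume a stable supersolid, meaning $\alpha_{\rho\rho}>0$, $\tilde\Gamma>0$ and $0<\rho_{s,ii}<\rho_0$.

### A. Symmetric eigenvalue problem

Reference [9] formulates the general case as a quadratic eigenvalue problem. A change of variables turns it into an ordinary symmetric one.

Let primes denote derivatives along $\mathbf n$. For a plane wave we write $\mathbf v=v\mathbf n$, $\delta\rho=-\rho_0\xi'$ and $\boldsymbol\pi=\rho_n(\dot{\mathbf u}-\mathbf v)$, so that $\xi$ is the longitudinal displacement of mass. The Euler-Lagrange equations of (2) become
$$
\begin{aligned}
\rho_0\dot\xi&=\rho_0v+\mathbf n\cdot\boldsymbol\pi,\\
m\dot v&=\rho_0\alpha_{\rho\rho}\xi''-(\gamma\mathbf n)\cdot\mathbf u'',\\
m\dot{\boldsymbol\pi}&=\Gamma\mathbf u''-\rho_0\gamma\mathbf n\,\xi''.
\end{aligned}\tag{20}
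$$
Introduce the relative displacement $\mathbf d=\mathbf u-\xi\mathbf n$ and the quantities
$$
\begin{aligned}
W&=\rho_n^{-1}-\mathbf n\mathbf n^T/\rho_0,\qquad \mathbf h=(\Gamma-\rho_0\gamma)\mathbf n,\\
K&=\rho_0^2\alpha_{\rho\rho}-2\rho_0\,\mathbf n\cdot\gamma\mathbf n+\mathbf n\cdot\Gamma\mathbf n .
\end{aligned}\tag{21}
$$
The first line of Eq. (20) gives $\dot{\mathbf d}=W\boldsymbol\pi$. The other two then give
$$m\rho_0\ddot\xi=K\xi''+\mathbf h\cdot\mathbf d'',\qquad m\ddot{\mathbf d}=W(\mathbf h\,\xi''+\Gamma\mathbf d'').\tag{22}$$

The matrix $W$ is positive definite because $\rho_n^{-1}>1/\rho_0$, and its determinant is $\mathbf n\cdot\rho_s\mathbf n/(\rho_0\det\rho_n)$. The stiffness in Eq. (22) satisfies
$$
K\xi^2+2\xi\,\mathbf h\cdot\mathbf d+\mathbf d\cdot\Gamma\mathbf d=\alpha_{\rho\rho}\Big(\rho_0\xi-\frac{\mathbf u\cdot\gamma\mathbf n}{\alpha_{\rho\rho}}\Big)^2+\mathbf u\cdot\tilde\Gamma\mathbf u .
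$$
Hence $K>0$, and $\Gamma_*=\Gamma-\mathbf h\mathbf h^T/K$ is positive definite with $K\det\Gamma_*=\rho_0^2\alpha_{\rho\rho}\det\tilde\Gamma$.

In the variables $(\sqrt{\rho_0}\,\xi,W^{-1/2}\mathbf d)$, the squared speeds are the eigenvalues of
$$
D=\begin{bmatrix}0&0\\0&Z\end{bmatrix}+c_0^2\begin{bmatrix}1\\ \mathbf g\end{bmatrix}\begin{bmatrix}1&\mathbf g^T\end{bmatrix},\tag{23}
$$
where
$$c_0^2=\frac{K}{m\rho_0},\qquad Z=\frac{W^{1/2}\Gamma_*W^{1/2}}{m},\qquad\mathbf g=\frac{\sqrt{\rho_0}}{K}W^{1/2}\mathbf h .$$
The matrix $D$ is symmetric and positive definite, so there are three real speeds $c_1\le c_2\le c_3$ in every direction.

### B. Propagation in an arbitrary direction

The invariants of $D$ can be evaluated without matrix square roots. Define
$$
\delta=|\mathbf g|^2=\frac{\rho_0\,\mathbf h\cdot W\mathbf h}{K^2},\qquad T=\operatorname{tr}Z=\frac{\operatorname{tr}(W\Gamma_*)}{m}.\tag{24}
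$$
The trace, the sum of principal $2\times2$ minors and the determinant of $D$ are
$$
\begin{aligned}
I_1&=\frac1m\Big(\rho_0\alpha_{\rho\rho}-2\,\mathbf n\cdot\gamma\mathbf n+\frac{\Gamma_{xx}}{\rho_{n,xx}}+\frac{\Gamma_{yy}}{\rho_{n,yy}}\Big),\\
I_2&=c_0^2T+\frac{(\mathbf n\cdot\rho_s\mathbf n)\det\Gamma}{m^2\rho_0\det\rho_n},\\
I_3&=\frac{\alpha_{\rho\rho}(\mathbf n\cdot\rho_s\mathbf n)\det\tilde\Gamma}{m^3\det\rho_n}.
\end{aligned}\tag{25}
$$
With $J=\sqrt{I_1^2-3I_2}$, Viète's solution of $c^6-I_1c^4+I_2c^2-I_3=0$ gives
$$
c_{3-j}^2=\frac{I_1}{3}+\frac{2J}{3}\cos\left[\frac13\arccos\frac{2I_1^3-9I_1I_2+27I_3}{2J^3}-\frac{2\pi j}{3}\right]\tag{26}
$$
for $j=0,1,2$. If $J=0$, all three roots equal $I_1/3$.

Since $I_1=\sum_ic_i^2$ is a diagonal quadratic form in $\mathbf n$, the speeds obey the sum rule $I_1(\vartheta)=I_1(0)\cos^2\vartheta+I_1(90^\circ)\sin^2\vartheta$. On the principal axes the transverse component of $\mathbf d$ decouples, and we recover the shear speeds of Ref. [9],
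$$c_{t,x}^2=\frac{\mu_+}{m\rho_{n,yy}},\qquad c_{t,y}^2=\frac{\mu_-}{m\rho_{n,xx}}.\tag{27}$$

### C. Square-root formulas with error bounds

In dipolar supersolids $\rho_0^2\alpha_{\rho\rho}$ is much larger than the lattice moduli [7–9], which makes $\delta$ very small. The eigenvalues of $Z$ are
$$\bar c_{1,2}^{\,2}=\tfrac12\Big[T\mp\sqrt{T^2-4I_3/c_0^2}\Big].\tag{28}$$
Suppose that $\bar c_2<c_0$, and let $\delta_*=\delta/(1-\bar c_2^{\,2}/c_0^2)$. Then
$$
\frac{\bar c_i^{\,2}}{1+\delta_*}\le c_i^2\le\bar c_i^{\,2}\quad(i=1,2),\qquad 1+\delta\le\frac{c_3^2}{c_0^2}\le1+\delta_* .\tag{29}
$$

To prove this, note that the second term of Eq. (23) is positive semidefinite and of rank one. Eigenvalue interlacing [17] gives $c_1\le\bar c_1\le c_2\le\bar c_2$. Since $Z>0$, we also have $c_3^2\ge c_0^2(1+\delta)>\bar c_2^{\,2}$. In the eigenbasis of $Z$, the equation $\det(D-c_3^2)=0$ therefore reads
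$$\frac{c_3^2}{c_0^2}=1+\sum_{i=1}^2\frac{g_i^2}{1-\bar c_i^{\,2}/c_3^2}\le1+\delta_* .$$
Finally, $\det D=c_0^2\bar c_1^{\,2}\bar c_2^{\,2}$ implies
$$\frac{c_1^2}{\bar c_1^{\,2}}\,\frac{c_2^2}{\bar c_2^{\,2}}=\frac{c_0^2}{c_3^2}\ge\frac1{1+\delta_*}.$$
Each factor on the left is at most one, so each is at least $1/(1+\delta_*)$. This proves Eq. (29). The bounds remain valid where the two slow branches cross or mix strongly.

## V. Results

### A. Triangular and honeycomb phases

The size of $\delta_*$ can be read from published elastic parameters. The untilted triangular and honeycomb states in Table I of Ref. [8] have $\delta_*<2\times10^{-4}$, so Eq. (28) gives their slow hydrodynamic speeds to $0.01\%$. For the more strongly modulated states in Table I of Ref. [9], propagation across the stripes obeys the same longitudinal equations, with $\delta_*<3\times10^{-3}$.

A simple model illustrates Eqs. (16) and (17). Suppose the crystal consists of long columns parallel to $\hat{\mathbf e}$, with an energy that depends isotropically on their cross-section. Its planar lattice is then a hexagonal one stretched by $1/\cos\alpha$, so $\eta=\eta'=\chi=-\ln\cos\alpha$ and $\kappa=0$. Equation (10) gives $\mu_\pm=Ge^{\pm2\eta}$, and Eqs. (16) and (17) hold with no remainder. This is the affine case familiar from flux-line lattices [16]. In the actual supersolid, $\eta-\eta'$ and $\Delta\mathcal E$ measure the departure from it.

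Reference [9] reports $\theta=55.1^\circ$ at $\alpha=38^\circ$, close to the affine value of $53.8^\circ$. It does not report $\theta'$. The leading approximation $\eta'\approx\eta=0.19$, $\Delta\mathcal E\approx0$ gives $B/C\approx0.75$, $A/C\approx0.14$ and $\mu_+/\mu_-\approx2.1$. These are only estimates, because $s=0.38$ is not small. They suggest that a five-degree distortion is enough to make the shear moduli differ by a factor of two, in the sense that favors the faster shear sound along $x$ found in Ref. [9].

### B. Superfluid tensor from sound

#### 1. A degeneracy of the general theory

If all parameters of Eq. (2) are free, the sound speeds in all directions do not determine $\rho_s$. To see this, eliminate $\delta\rho$. The speeds are then the roots of $\det M=0$ [9], with
$$
M=\begin{bmatrix}\hbar^2\left(\mathbf n\cdot\rho_s\mathbf n/m-c^2/\alpha_{\rho\rho}\right)&-\hbar c\,(\tilde\rho\mathbf n)^T\\-\hbar c\,\tilde\rho\mathbf n&\tilde\Gamma-mc^2\rho_n\end{bmatrix}
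$$
and $\tilde\rho=\rho_n-\gamma/\alpha_{\rho\rho}$. For $\zeta$ near one, let $k_i=[(\rho_0-\zeta\rho_{s,ii})/\rho_{n,ii}]^{1/2}$ and make the replacements
$$
\rho_s\to\zeta\rho_s,\quad\alpha_{\rho\rho}\to\alpha_{\rho\rho}/\zeta,\quad\tilde\rho_{ii}\to\sqrt\zeta\,k_i\tilde\rho_{ii},\quad\tilde\Gamma_{ij}\to k_ik_j\tilde\Gamma_{ij}.\tag{30}
$$
They can be realized at fixed $\rho_0$, because $\gamma$ and the five coefficients in Eq. (19) are independent. They send $M$ to $SMS$, with $S=\mathrm{diag}(\sqrt\zeta,k_x,k_y)$, and so change no sound speed.

However, they multiply $\mu_+/\mu_-$ by $k_y^2/k_x^2$. This differs from one whenever $\zeta\ne1$ and $\rho_s$ is anisotropic. Equation (17) therefore removes the degeneracy. A known value of $\alpha_{\rho\rho}$ or $\gamma$ could also be used for this purpose, but neither is needed.

#### 2. Reconstruction

Write $f_i=\rho_{s,ii}/\rho_0$, and define
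$$r_s=\frac{f_x}{f_y},\qquad r_n=\frac{1-f_x}{1-f_y}.$$
Equations (17) and (27) give
$$r_n=\frac{81\tan^6\theta'}{\tan^2\theta}\,\frac{c_{t,x}^2}{c_{t,y}^2}+O(s^4).\tag{31}$$
The ratio $r_s$ comes from oblique sound. With $Y=\tan^2\vartheta$, the expression for $I_3$ in Eq. (25) factorizes exactly:
$$
\begin{aligned}
(1+Y)^3(c_1c_2c_3)^2&\propto(Y+r_s)\,Q(Y),\\
Q(Y)&=(\tilde C_{xxxx}+\mu_-Y)(\mu_++\tilde C_{yyyy}Y)-(\tilde C_{xxyy}+\nu)^2Y .
\end{aligned}\tag{32}
$$
Speeds in four distinct directions of the first quadrant determine this cubic, and $-r_s$ is one of its roots. There are thus at most three candidates at any tilt. At small tilt, under the conditions stated in Appendix B, the correct one is the root nearest to $-1$. Solving for the fractions gives
$$f_y=\frac{1-r_n}{r_s-r_n},\qquad f_x=r_sf_y .\tag{33}$$

The denominator equals $(f_x-f_y)/[f_y(1-f_y)]$. If $f_x-f_y$ has a nonzero slope in $s$ at $s=0$, the remainder in Eq. (31) therefore causes an error $O(\sin^6\alpha)$ in $f_x$ and $f_y$. The small denominator also amplifies measurement errors, so the tilt should not be too small in practice.

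### C. Stripe phase

For stripes along $x$, $f_x=1$ is known and no geometric input is required. The solution in Ref. [9] implies that the product of the two squared speeds is
$$
\Pi_\vartheta=N(\cos^2\vartheta+f_y\sin^2\vartheta)(A\cos^2\vartheta+\tilde C_{yyyy}\sin^2\vartheta),
$$
with $N=\rho_0\alpha_{\rho\rho}/(m^2\rho_{n,yy})$ (see also Ref. [10] for $\gamma=0$). Hence $\Pi_0\Pi_{90^\circ}=N^2f_yA\tilde C_{yyyy}$ and
$$\Sigma\equiv4\Pi_{45^\circ}-\Pi_0-\Pi_{90^\circ}=N(\tilde C_{yyyy}+f_yA).$$
Provided $f_yA\le\tilde C_{yyyy}$, we obtain
$$f_y=\frac{2\Pi_{90^\circ}}{\Sigma+\sqrt{\Sigma^2-4\Pi_0\Pi_{90^\circ}}}.\tag{34}$$
The stripe states tabulated in Ref. [9] have $A/\tilde C_{yyyy}<0.08$ and satisfy the condition. Equation (34) is exact within the hydrodynamic theory, for any tilt and density-strain coupling. It is the counterpart, for mobile stripes, of the optical-lattice relation $f_y=c_y^2/c_x^2$ [12].

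## VI. Outlook and conclusions

We have shown that the orientational coefficients of a tilted triangular or honeycomb supersolid are tied to its shear modulus and lattice geometry, and we have solved for its three sound branches in every direction. Together these results give the superfluid tensor from sound speeds and lattice angles.

Equations (10), (26), (29) and (34) involve no expansion in the tilt. Equations (16)–(18) and (31) are asymptotic in $\sin\alpha$. We have not computed the constants in their remainders, which may become large near a structural transition. A calculation of the second lattice would test their range directly.

It would also be useful to study how that lattice can be prepared, for example by turning the field azimuth through $30^\circ$. Another direction is the circularly trapped crystal, where Eq. (18) suggests unusually weak orientational pinning.

## Appendix A: Extended mean-field theory

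Here we prove the analyticity and symmetry used in Sec. III. We map the deformed cell onto the untilted cell, of area $A_0$. For a positive wave function the energy density is
$$
\mathcal E=\frac1{A_0}\int_{\rm uc}d\mathbf x\;\psi\left(H_F+\tfrac12V[\psi^2]+\tfrac25\gamma_{\rm QF}\psi^3\right)\psi,\qquad\int_{\rm uc}d\mathbf x\,\psi^2=\rho_0A_0,
$$
where
$$H_F=-\frac{\hbar^2}{2m}\left[(F^{-T}\nabla_\perp)^2+\partial_z^2\right]+\tfrac12m\omega_z^2z^2 .$$
The quantum-fluctuation coefficient $\gamma_{\rm QF}$ does not depend on the tilt. The interaction $V$ is the Fourier multiplier
$$
\frac{4\pi\hbar^2}{m}\left[a_s+a_{dd}\Big(3\frac{(\hat{\mathbf e}\cdot\mathbf k)^2}{\mathbf k\cdot\mathbf k}-1\Big)\right],\qquad\mathbf k=(F^{-T}\mathbf G,k_z).
$$
Here $a_s$ and $a_{dd}$ are the scattering and dipole lengths, and $\mathbf G$ runs over the untilted reciprocal lattice. For complex $F$ near the identity, $|\mathbf k\cdot\mathbf k|\ge(\mathbf G^2+k_z^2)/2$. The multiplier is therefore uniformly bounded and analytic in $(F,\mathbf p)$, and defines an analytic family of bounded operators on both $L^2$ and the Sobolev space $H^2$.

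Stationary states solve the normalization condition together with
$$L\psi=\mu_c\psi,\qquad L=H_F+V[\psi^2]+\gamma_{\rm QF}\psi^3,\tag{A1}$$
where $\mu_c$ is the chemical potential. We seek real, cell-periodic $\psi\in H^2$, with $z^2\psi\in L^2$, that are even under $\mathbf x\to-\mathbf x$. Inversion remains a symmetry at any tilt, because the multiplier is even in $\mathbf k$. In three dimensions $H^2$ is an algebra contained in $L^\infty$. The equations thus define a map into $L^2\times\mathbb R$ that is polynomial in $(\psi,\mu_c)$ and analytic in $(F,\mathbf p)$.

At the untilted solution, the linearization of Eq. (A1) in $\psi$ is $H_1$ plus a bounded operator. Since $H_1$ has compact resolvent, the linearization including the constraint is Fredholm of index zero. By assumption 2, any null vector is a translation mode. These modes are odd under inversion, so the linearization is invertible on even functions. The analytic implicit function theorem [18] now gives a locally unique solution, analytic in $(F,\mathbf p)$.

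This solution is positive. At zero tilt $\mu_c$ is the simple, isolated lowest eigenvalue of $L$, because its eigenfunction is positive. By continuity it remains the lowest eigenvalue nearby, and the ground state of a Schrödinger operator has no nodes. Thus $\psi^3=|\psi|^3$, the solution satisfies the physical extended Gross-Pitaevskii equation, and $\mathcal E(F,\mathbf p)$ is analytic.

The replacement $(F,\mathbf p)\to(RF,R\mathbf p)$ changes neither $H_F$ nor $V$, which proves Eq. (5). For $R$ in the hexagonal group, applying $R$ to the planar coordinates maps a solution at $(F,\mathbf p)$ to one of equal energy at $(RFR^{-1},R\mathbf p)$. It also fixes the untilted solution. Local uniqueness then proves Eq. (11).

Finally, a phase twist changes a real stationary state by a purely imaginary function at first order, so the density is unchanged at that order. Consequently $\rho_s/\rho_0$ is $m/\hbar^2$ times the curvature of the lowest Bloch band of $L$. A simple eigenvalue depends analytically on parameters [19], so $\rho_s$ is analytic too. The whole argument also allows $\rho_0$ to vary. All parameters of Eq. (2) are thus analytic in $\sin\alpha$. They are even in $\sin\alpha$, by a rotation through $\pi$, and hence analytic in $s$.

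## Appendix B: Identification of the superfluid root

Let $\Lambda$ be the value of $\tilde C_{xxxx}-C$ at zero tilt, and let
$$\Xi=\tilde C_{xxxx}+\tilde C_{yyyy}-2\tilde C_{xxyy}-4C,$$
which vanishes at zero tilt. We assume that $\Lambda\ne0$ and that $d\Xi/ds\ne0$ at $s=0$. No symmetry forces either to vanish.

At $s=0$, isotropy gives $Q(Y)=C(\Lambda+C)(1+Y)^2$, so $Q'(-1)=O(s)$. Moreover,
$$Q(-1)=(\tilde C_{xxyy}+\nu)^2-(\tilde C_{xxxx}-\mu_-)(\tilde C_{yyyy}-\mu_+).$$
Each bracket equals $\Lambda+O(s)$. Using $\mu_++\mu_-+2\nu=4C$, we find $Q(-1)=-\Lambda\,\Xi+O(s^2)$, which is of exact order $s$. Both roots of $Q$, whether real or complex, therefore lie at a distance of exact order $\sqrt s$ from $-1$. In contrast, $r_s-1=O(s)$. For sufficiently small nonzero tilt, $-r_s$ is the root of the cubic (32) nearest to $-1$.

## References

[1] L. Tanzi *et al.*, Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher *et al.*, Phys. Rev. X **9**, 011051 (2019); L. Chomaz *et al.*, Phys. Rev. X **9**, 021012 (2019).

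[2] Y.-C. Zhang, F. Maucher, and T. Pohl, Phys. Rev. Lett. **123**, 015301 (2019); B. T. E. Ripley, D. Baillie, and P. B. Blakie, Phys. Rev. A **108**, 053321 (2023).

[3] D. Lima, M. Grossklags, V. Zampronio, F. Cinti, and A. Mendoza-Coto, Phys. Rev. A **111**, 063311 (2025).

[4] Y. He *et al.*, arXiv:2512.13280.

[5] K. Chandrashekara *et al.*, arXiv:2608.20327.

[6] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969); D. T. Son, Phys. Rev. Lett. **94**, 175301 (2005); C.-D. Yoo and A. T. Dorsey, Phys. Rev. B **81**, 134518 (2010).

[7] E. Poli, D. Baillie, F. Ferlaino, and P. B. Blakie, Phys. Rev. A **110**, 053301 (2024).

[8] P. B. Blakie, arXiv:2608.06800.

[9] R. Cook, A.-C. Lee, and P. B. Blakie, Phys. Rev. A **113**, 063308 (2026), arXiv:2602.01617.

[10] E. Poli, G. I. Martone, S. Stringari, and A. Recati, arXiv:2604.01751.

[11] A. N. Madhusudan, A.-C. Lee, P. B. Blakie, and R. N. Bisset, arXiv:2609.20487.

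[12] G. Chauveau *et al.*, Phys. Rev. Lett. **130**, 226003 (2023); J. Tao, M. Zhao, and I. B. Spielman, Phys. Rev. Lett. **131**, 163401 (2023).

[13] M. Šindik, T. Zawiślak, A. Recati, and S. Stringari, Phys. Rev. Lett. **132**, 146001 (2024).

[14] R. L. Melcher, Phys. Rev. Lett. **25**, 1201 (1970); B. W. Southern and D. A. Goodings, Phys. Rev. B **7**, 534 (1973).

[15] L. Golubović and T. C. Lubensky, Phys. Rev. Lett. **63**, 1082 (1989); P. D. Olmsted, J. Phys. II France **4**, 2215 (1994).

[16] V. G. Kogan and L. J. Campbell, Phys. Rev. Lett. **62**, 1552 (1989); P. Miranović and V. G. Kogan, Phys. Rev. Lett. **87**, 137002 (2001).

[17] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Sec. 4.3.

[18] K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985), Sec. 15.

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.
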